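\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BMO}{\mathit{BMO}}
\newcommand{\CMO}{\mathit{CMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[The compact $T(1)$ theorem by averaging]
{The compact $T(1)$ theorem \`a la Stein by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

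\begin{abstract}
We give a short proof of the compact $T(1)$ theorem \`a la Stein of B\'enyi, Li, Oh, and Torres. The only result on singular integrals that it uses is the classical $T(1)$ theorem for boundedness. We show that an operator satisfying the vanishing testing condition is a norm limit of averages of its own Hilbert-Schmidt regularizations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

David and Journ\'e \cite{DJ} determined which operators with Calder\'on-Zygmund kernels are bounded on $L^2$. In Stein's formulation \cite{Stein} of their $T(1)$ theorem, the criterion is that the operator and its transpose be uniformly bounded in $L^2$ on translates and dilates of bump functions.

The corresponding question for compactness was first answered by Villarroya \cite{V}, in terms of a weak compactness property, the condition $T(1),T^*(1)\in\CMO$, and a decay condition on the kernel. Mitkovski and Stockdale \cite{MS} found a simpler statement and proof, with no extra condition on the kernel. B\'enyi, Li, Oh, and Torres \cite{BLOT} then obtained a criterion in Stein's style. It consists of an $L^2$-condition, which asks Stein's testing quantities to vanish for very small, very large, and very distant bumps, and an $L^\infty$-condition. They asked whether the latter is needed. Fragkos, Green, and Wick \cite{FGW} showed that it is not, even for multilinear operators.

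The proofs of sufficiency in \cite{BLOT} and \cite{FGW} both have two stages. First, one shows that $T(1)$ and $T^*(1)$ lie in $\CMO$, using Uchiyama's description \cite{U} of this space. Second, one applies a compact $T(1)$ theorem, whose proof goes back through that of the classical one: the operator is split into paraproducts and a cancellative part, the latter is expanded in wavelets, and each piece is shown to be compact. Reduction to model operators also underlies the recent work on bi-parameter operators \cite{SW} and on commutators \cite{HO}.

Our purpose is to prove the theorem of \cite{BLOT}, including the improvement of \cite{FGW}, without either stage. We use no compact $T(1)$ theorem, no characterization of $\CMO$, and no decomposition of the operator. Stein's boundedness theorem, which \cite{BLOT} also uses, is applied as it stands. The idea is as follows. Mollifying and truncating $T$ gives Hilbert-Schmidt operators $T_n$ that converge to $T$ strongly. The bumps on which $T-T_n$ is not small form a precompact subset of $L^2$, so these sets are disjoint along a subsequence. An average of many of the operators $T-T_n$ is therefore small on \emph{every} bump, and Stein's theorem then shows that its norm is small.

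The statement is not new, and the individual devices have precedents. The averaging is the sliding hump proof of Mazur's lemma in $c_0$; see Perfekt \cite{P} for a general treatment of little-$o$ conditions by soft methods. Estimating a kernel by its averages against bumps, at the cost of part of its H\"older exponent, goes back to Villarroya's proof \cite{V} that his kernel condition is necessary. To our knowledge, these devices have not previously been combined to deduce the compactness theorem from the boundedness theorem.

Section \ref{SEC:2} fixes notation. In Section \ref{SEC:3}, we recall Stein's theorem, derive the two necessary conditions, and state the main result. Sufficiency is proved in Section \ref{SEC:4}.

\section{Singular integrals, bump functions, and {\it BMO}}\label{SEC:2}

Function spaces are over $\R^d$. The pairing $\jb{\cdot,\cdot}$ is bilinear, $T^*$ denotes the transpose of $T$, and $\|T\|$ is the operator norm on $L^2$.

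\begin{definition}
Let $0<\delta\le1$. For a function $K(x,y)$ defined for $x\ne y$, let $\|K\|_\delta$ be the least $A$ such that
\begin{align}
|K(x,y)|&\le A|x-y|^{-d},\label{size}\\
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|&\le A\frac{|x-x'|^\delta}{|x-y|^{d+\delta}}\label{smooth}
\end{align}
whenever $|x-x'|<\frac12|x-y|$. A \emph{singular integral operator} is a continuous linear map $T:\Sc\to\Sc'$ that has a kernel $K$ with $\|K\|_\delta<\infty$ for some $\delta$, in the sense that
\[
\jb{Tf,g}=\iint K(x,y)f(y)g(x)\,dy\,dx
\]
for $f,g\in C_c^\infty$ with disjoint supports. If $T$ is also bounded on $L^2$, it is a \emph{Calder\'on-Zygmund operator}.
\end{definition}

Up to a constant factor, it is enough to check \eqref{smooth} for $|x-x'|\le\frac14|x-y|$, since in the remaining range it follows from \eqref{size}.

\begin{definition}
The set $\B_M$ of \emph{normalized bump functions} of order $M$ consists of the smooth functions $\phi$ supported in the closed unit ball with $\|\phi\|_{C^M}:=\max_{|\alpha|\le M}\|\partial^\alpha\phi\|_{L^\infty}\le1$. For any function $\phi$ and any $z=(x_0,R)\in\R^d\times(0,\infty)$, put
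\[
\phi_z(x)=R^{-\frac d2}\phi\Big(\frac{x-x_0}{R}\Big),\qquad
\lambda(z)=|x_0|+R+R^{-1}.
\]
We write $z\to\infty$ for $\lambda(z)\to\infty$. Finally, set
\[
p_T(h)=\|Th\|_{L^2}+\|T^*h\|_{L^2}\in[0,\infty],\qquad
[T]_M=\sup_{\phi\in\B_M}\sup_z\,p_T(\phi_z).
\]
\end{definition}

Since $\|\phi_z\|_{L^2}=\|\phi\|_{L^2}$, we have $[T]_M\les\|T\|$. If $\phi$ and $\psi$ are bounded and compactly supported, then
\begin{equation}\label{escape}
\lim_{z\to\infty}\|\phi_z\psi\|_{L^1}=0.
\end{equation}
Indeed, this norm is $\les\min(R^{d/2},R^{-d/2})$, and it vanishes when $R$ is bounded and $|x_0|$ is large.

For a cube $Q$, let $M_Q(f)=|Q|^{-1}\int_Q|f-f_Q|$, where $f_Q$ is the mean of $f$ on $Q$. The space $\BMO$ consists of the functions, modulo constants, with $\|f\|_{\BMO}=\sup_QM_Q(f)<\infty$, and $\CMO$ is the closure of $C_c^\infty$ in $\BMO$.

A Calder\'on-Zygmund operator acts on $f\in L^\infty$ in the usual way. If $Q$ has center $x_0$ and side length $R$, and $B$ is the ball with center $x_0$ and radius $\Lambda R$, where $\Lambda>\sqrt d$, then on $Q$, modulo constants,
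\[
Tf(x)=T(f\mathbf 1_B)(x)+\int_{B^c}\big(K(x,y)-K(x_0,y)\big)f(y)\,dy .
\]
Let $\omega$ be the indicator function of $\{|x|<\Lambda\}$ and let $z=(x_0,R)$, so that $\omega_z=|Q|^{-1/2}\mathbf 1_B$. Applying Cauchy-Schwarz to the first term and \eqref{smooth} to the second, we get
\begin{equation}\label{osc}
M_Q(Tf)\le2\|T(f\omega_z)\|_{L^2}+C\Lambda^{-\delta}\|f\|_{L^\infty},
\end{equation}
with $C$ depending only on $d$, $\delta$, and $\|K\|_\delta$. In particular, $Tf\in\BMO$.

\section{Stein's theorem and the main result}\label{SEC:3}

\subsection{The boundedness theorem}

The following is \cite[Theorem 3 on p.\,294]{Stein}. The norm bound is written out in \cite[Theorem 4.3.3]{G}, where the bumps are fixed multiples of dilates of elements of $\B_1$.

\begin{oldtheorem}[$T(1)$ theorem \`a la Stein]\label{THM:A}
Let $T$ be a singular integral operator whose kernel satisfies $\|K\|_\delta<\infty$. If $[T]_M<\infty$ for some $M$, then $T$ extends to a bounded operator on $L^2$. In that case,
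\[
\|T\|\le C_{d,\delta}\big(\|K\|_\delta+[T]_1\big).
\]
\end{oldtheorem}

\subsection{The compactness theorem}\label{SUBSEC:nec}

We begin with two consequences of compactness. Let $T$ be a Calder\'on-Zygmund operator that is compact on $L^2$. Then $T^*$ is compact too, and both operators send weakly null sequences to norm null sequences.

\medskip\noindent
{\bf The $L^2$-condition.}
Let $\phi\in C_c^\infty$. The functions $\phi_z$ are bounded in $L^2$, so by \eqref{escape} they tend weakly to $0$ as $z\to\infty$. Hence, as observed in \cite{BLOT},
\begin{equation}\label{van}
\lim_{z\to\infty}p_T(\phi_z)=0.
\end{equation}

\medskip\noindent
{\bf The $L^\infty$-condition.}
We claim that
\begin{equation}\label{endpoint}
f_n\to f\ \text{ weak-$*$ in }L^\infty
\quad\Longrightarrow\quad
\|Tf_n-Tf\|_{\BMO}\to0 .
\end{equation}
This replaces the endpoint theorem of \cite{PPV}, which is quoted in \cite{BLOT} for this step.

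The sequence $g_n=f_n-f$ is bounded in $L^\infty$ by the uniform boundedness principle. Choose cubes $Q_n$ with $\|Tg_n\|_{\BMO}\le2M_{Q_n}(Tg_n)$, and let $z_n$ record their centers and side lengths. Fix $\Lambda$, and let $\omega$ be as in \eqref{osc}. For $\psi\in C_c^\infty$, the map $z\mapsto\omega_z\psi$ is continuous into $L^1$ and vanishes at infinity by \eqref{escape}, so its range is precompact in $L^1$. A bounded weak-$*$ null sequence tends to $0$ uniformly on such a set, and therefore $\jb{g_n\omega_{z_n},\psi}\to0$. Being bounded in $L^2$, the sequence $g_n\omega_{z_n}$ is thus weakly null, and $\|T(g_n\omega_{z_n})\|_{L^2}\to0$. Now \eqref{osc} gives
\[
\limsup_{n\to\infty}\|Tg_n\|_{\BMO}\le2C\Lambda^{-\delta}\sup_n\|g_n\|_{L^\infty},
\]
and \eqref{endpoint} follows on letting $\Lambda\to\infty$.

As $\CMO$ is closed in $\BMO$, \eqref{endpoint} shows that if all the $Tf_n$ lie in $\CMO$, then they converge in $\CMO$. The same holds for $T^*$.

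\medskip

We have proved the necessity part of the following theorem. Its first assertion is \cite[Theorem 1]{BLOT}, and its last is due to \cite{FGW}.

\begin{maintheorem}[compact $T(1)$ theorem \`a la Stein]\label{THM:1}
A singular integral operator $T$ extends to a compact operator on $L^2$ if and only if it satisfies the following conditions.
\begin{itemize}
\item[\textup{(i)}] \textup{($L^2$-condition).} For some $M\in\N\cup\{0\}$, the limit \eqref{van} holds for each $\phi\in\B_M$.
\item[\textup{(ii)}] \textup{($L^\infty$-condition).} Whenever $\{f_n\}$ is weak-$*$ convergent in $L^\infty$ and the sequences $\{Tf_n\}$ and $\{T^*f_n\}$ are bounded in $\CMO$, these two sequences are precompact in $\CMO$.
\end{itemize}
Moreover, \textup{(i)} alone implies that $T$ is compact on $L^2$.
\end{maintheorem}

\begin{remark}\label{REM:all}
We do not assume that $T$ is bounded, nor that the limit in (i) is uniform in $\phi$. Every $\phi\in C_c^\infty$ is a constant multiple of a dilate of a smooth function supported in $\{|x|\le\frac12\}$ and belonging to $\B_M$. Hence (i) says exactly that \eqref{van} holds for each $\phi\in C_c^\infty$.
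\end{remark}

\section{Proof of Theorem \ref{THM:1}}\label{SEC:4}

It remains to show that (i) implies compactness. We first check that it implies boundedness.

\begin{lemma}\label{LEM:bdd}
A singular integral operator that satisfies \textup{(i)} is bounded on $L^2$.
\end{lemma}

\begin{proof}
Let $X$ be the Fr\'echet space of smooth functions supported in the closed unit ball. By Remark \ref{REM:all}, it is the union of the convex symmetric sets
\[
F_n=\{\phi\in X:\ p_T(\phi_z)\le1\text{ whenever }\lambda(z)\ge n\},\qquad n\in\N.
\]
These are closed, because the $L^2$-norm is lower semicontinuous on $\Sc'$. By Baire's theorem, some $F_n$ is a neighborhood of $0$. Thus, for some $M$ and $C$,
\[
p_T(\phi_z)\le C\|\phi\|_{C^M}\qquad\text{if }\phi\in X\text{ and }\lambda(z)\ge n.
\]
If instead $\lambda(z)<n$ and $\phi\in\B_M$, then $\phi_z=\psi_{(0,n)}$ for some $\psi\in X$ with $\|\psi\|_{C^M}\le n^{d+2M}$, and $\lambda(0,n)\ge n$. Hence $[T]_M\le Cn^{d+2M}$, and Theorem \ref{THM:A} applies.
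\end{proof}

The next two lemmas hold for any Calder\'on-Zygmund operator $T$, and both come from mollifying its kernel $K$. Fix an even function $\rho\ge0$ in $C_c^\infty$, supported in the unit ball, with $\int\rho=1$. Let $P_t$ be convolution with $t^{-d}\rho(\cdot/t)$. Then $P_tTP_t$ is the integral operator with the smooth kernel
\[
K^t(x,y)=t^{-d}\jb{T\rho_{(y,t)},\rho_{(x,t)}}.
\]
Since $\rho$ and its first derivatives are multiples of elements of $\B_1$, Cauchy-Schwarz gives
\begin{equation}\label{near}
|K^t(x,y)|+t|\nabla K^t(x,y)|\les[T]_1\,t^{-d}.
\end{equation}
When the two bumps have disjoint supports, we also have
\begin{equation}\label{far}
K^t(x,y)=\iint K(x+tu,y+tv)\rho(u)\rho(v)\,du\,dv,\qquad|x-y|>2t.
\end{equation}

\begin{lemma}\label{LEM:small}
Let $T$ be a Calder\'on-Zygmund operator with $\|K\|_\delta\le A$ and $[T]_1\le\eps$, where $0<\eps\le1$. Then $\|T\|\le C_{d,\delta,A}\,\eps^\theta$, where $\theta=\frac{\delta}{2(d+\delta)}$.
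\end{lemma}

\begin{proof}
Let $r=|x-y|>0$ and $t=sr$, where $s=\frac18\eps^{1/(d+\delta)}$. By \eqref{far} and \eqref{smooth}, we have $|K(x,y)-K^t(x,y)|\les s^\delta r^{-d}$. Together with \eqref{near}, this yields
\[
|K(x,y)|\les(s^\delta+\eps s^{-d})r^{-d}\les\eps^{2\theta}r^{-d}.
\]
Consequently, for $|x-x'|<\frac r2$, the left-hand side of \eqref{smooth} is $\les\eps^{2\theta}r^{-d}$. It is also at most $A(|x-x'|/r)^\delta r^{-d}$. Taking the geometric mean of these two bounds, we obtain $\|K\|_{\delta/2}\les\eps^\theta$. Now apply Theorem \ref{THM:A} with the exponent $\delta/2$.
\end{proof}

\begin{lemma}\label{LEM:reg}
Let $T$ be a Calder\'on-Zygmund operator with $\|K\|_\delta<\infty$. There are Hilbert-Schmidt operators $T_n$, with kernels $K_n\in C_c^\infty(\R^{2d})$, such that $T_n\to T$ and $T_n^*\to T^*$ strongly on $L^2$, $\|T_n\|\le\|T\|$, and $\sup_n\|K_n\|_\delta<\infty$.
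\end{lemma}

\begin{proof}
Take a smooth function $0\le\chi\le1$ supported in the unit ball with $\chi(0)=1$, put $\chi_n=\chi(\cdot/n)$, and define
\[
T_n=\chi_nP_{1/n}TP_{1/n}\chi_n,\qquad
K_n(x,y)=\chi_n(x)\chi_n(y)K^{1/n}(x,y).
\]
Both $P_{1/n}$ and multiplication by $\chi_n$ are symmetric contractions that tend strongly to the identity. So only the bound on $\|K_n\|_\delta$ needs proof. Let $r=|x-y|$ and $|x-x'|\le\frac r4$. By symmetry, it suffices to treat differences in the first variable.

We first show that $\|K^t\|_\delta\les1$ uniformly in $t$. If $r\le8t$, then \eqref{near} gives
\[
|K^t(x,y)|\les r^{-d},\qquad|K^t(x,y)-K^t(x',y)|\les|x-x'|\,r^{-d-1},
\]
which is enough since $\delta\le1$. If $r>8t$, then \eqref{far} holds at both $(x,y)$ and $(x',y)$. In the integrand, $|(x+tu)-(y+tv)|>\frac34r>2|x-x'|$, so $K^t$ inherits \eqref{size} and \eqref{smooth} from $K$.

Next, the factor $m(x,y)=\chi_n(x)\chi_n(y)$ satisfies $|m|\le1$ and $|m(x,y)-m(x',y)|\les|x-x'|/n$. This difference vanishes unless $|y|\le n$ and $\min(|x|,|x'|)\le n$, in which case $\frac34r\le2n$. It is therefore always $\les|x-x'|/r$, and we conclude that $\|K_n\|_\delta\les\|K^{1/n}\|_\delta\les1$.
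\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}]
Assume (i). By Lemma \ref{LEM:bdd}, $T$ is a Calder\'on-Zygmund operator. Let $T_n$ be as in Lemma \ref{LEM:reg}, and put $S_n=T-T_n$. There is a constant $A$ such that
\[
\|S_n\|+[S_n]_1+\|K-K_n\|_\delta\le A\qquad\text{for all }n.
\]
Fix $0<\eps\le\frac12$, and consider the exceptional sets
\[
E_n=\{\phi_z:\ \phi\in\B_1,\ z\in\R^d\times(0,\infty),\ p_{S_n}(\phi_z)>\eps\}\subset L^2.
\]

\smallskip\noindent
$\bullet$ {\bf Step 1:} \emph{Each $E_n$ is precompact in $L^2$.}

The limit \eqref{van} holds for $T$ by hypothesis, and for the compact operator $T_n$ by Subsection~\ref{SUBSEC:nec}. Hence $p_{S_n}(\phi_z)\to0$ as $z\to\infty$ for each $\phi\in\B_1$. The convergence is uniform on $\B_1$, because $\B_1$ is totally bounded in $L^2$ by the Arzel\`a-Ascoli theorem and
\[
|p_{S_n}(\phi_z)-p_{S_n}(\psi_z)|\le2A\|\phi-\psi\|_{L^2}.
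\]
Thus $E_n\subset\{\phi_z:\phi\in\B_1,\ \lambda(z)\le L_n\}$ for some finite $L_n$. These functions are bounded in $C^1$ and supported in a fixed ball, so a second application of Arzel\`a-Ascoli proves the claim.

\smallskip\noindent
$\bullet$ {\bf Step 2:} \emph{Averaging.}

The operators $S_m$ and $S_m^*$ are uniformly bounded and tend strongly to $0$. They therefore tend to $0$ uniformly on each precompact set $E_n$, so that $E_m\cap E_n=\varnothing$ for all sufficiently large $m$. Given an integer $N\ge A/\eps$, we can thus choose $n_1<\dots<n_N$ successively so that $E_{n_1},\dots,E_{n_N}$ are pairwise disjoint. Let
\[
S=\frac1N\sum_{j=1}^NS_{n_j}=T-\frac1N\sum_{j=1}^NT_{n_j}.
\]
For any $\phi\in\B_1$ and any $z$, the function $\phi_z$ belongs to at most one of the sets $E_{n_j}$. Hence
\[
p_S(\phi_z)\le\frac1N\sum_{j=1}^Np_{S_{n_j}}(\phi_z)\le\eps+\frac AN\le2\eps,
\]
that is, $[S]_1\le2\eps$. The kernel of $S$ is the average of the kernels $K-K_{n_j}$, so its $\|\cdot\|_\delta$-norm is at most $A$. By Lemma \ref{LEM:small},
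\[
\Big\|T-\frac1N\sum_{j=1}^NT_{n_j}\Big\|\le C_{d,\delta,A}(2\eps)^\theta .
\]
Since $A$ does not depend on $\eps$, the operator $T$ is a norm limit of Hilbert-Schmidt operators. It is therefore compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLOT}
\'A. B\'enyi, G. Li, T. Oh, R. H. Torres,
\emph{Compact $T(1)$ theorem \`a la Stein}, arXiv:2405.08416.

\bibitem{DJ}
G. David, J.-L. Journ\'e,
\emph{A boundedness criterion for generalized Calder\'on-Zygmund operators},
Ann. of Math. 120 (1984), 371--397.

\bibitem{FGW}
A. Fragkos, A. W. Green, B. D. Wick,
\emph{Multilinear wavelet compact $T(1)$ theorem}, arXiv:2312.09185.

\bibitem{G}
L. Grafakos,
\emph{Modern Fourier Analysis}, third edition, Graduate Texts in Mathematics 250, Springer, 2014.

\bibitem{HO}
T. S. H\"anninen, T. Oikari,
\emph{Compactness of operators via weak-integral representations}, arXiv:2612.08647.

\bibitem{MS}
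M. Mitkovski, C. B. Stockdale,
\emph{On the $T1$ theorem for compactness of Calder\'on-Zygmund operators}, arXiv:2309.15819.

\bibitem{P}
K.-M. Perfekt,
\emph{Duality and distance formulas in spaces defined by means of oscillation}, arXiv:1110.6766.

\bibitem{PPV}
K.-M. Perfekt, S. Pott, P. Villarroya,
\emph{Endpoint compactness of singular integrals and perturbations of the Cauchy integral}, arXiv:1707.03288.

\bibitem{Stein}
E. M. Stein,
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals},
Princeton University Press, 1993.

\bibitem{SW}
C. B. Stockdale, C. Waters,
\emph{On the compactness of bi-parameter singular integrals}, arXiv:2601.05454.

\bibitem{U}
A. Uchiyama,
\emph{On the compactness of operators of Hankel type},
T\^ohoku Math. J. 30 (1978), 163--171.

\bibitem{V}
P. Villarroya,
\emph{A characterization of compactness for singular integrals},
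J. Math. Pures Appl. 104 (2015), 485--532.

\end{thebibliography}

\end{document}
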